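\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\calclayout

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bB}{{\mathbf B}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\mA}{{\mathbb A}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\oB}{\overline{B}}
\newcommand{\oT}{\overline{T}}
\newcommand{\tB}{{\tilde B}}
\newcommand{\tG}{{\tilde G}}
\newcommand{\tT}{{\tilde T}}
\newcommand{\tV}{{\tilde V}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}

\title{Large Schubert varieties and linear equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brion and Polo proved that the closures of the double classes $BwB$ in
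the canonical completion of an adjoint semisimple group are normal and
Cohen-Macaulay. We give a one-page proof, the same in every
characteristic, which uses no Frobenius splitting, no duality and no
sheaf cohomology. When a minimal parabolic subgroup moves such a
closure, it moves it in a pencil of Weil divisors, and linearly
equivalent divisors fail to be Cohen-Macaulay at the same points. From
the theorem we then deduce the accompanying results of Brion and Polo
on canonical sheaves and coordinate rings.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be an adjoint semisimple group, $B$ a Borel subgroup, and
$\bX$ the canonical (or wonderful) completion of $G$ \cite{DP},
\cite{S}. The closure $\bX(w)$ of a double class $BwB$ in $\bX$ is
known as a {\sl large Schubert variety}. The main theorem of Brion and
Polo \cite{BP} says that $\bX(w)$ is normal and Cohen-Macaulay, in any
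characteristic. The purpose of this note is to give an elementary
proof (Theorem \ref{main}).
\smallskip

Several proofs are available. In \cite{BP}, normality comes from a
Frobenius splitting of $\bX$. The Cohen-Macaulay property is proved
first for the closure $\oB$ of $B$, and is carried to $\bX(w)$ by
vanishing theorems which depend on filtrations of $B$-modules. Brion
and Thomsen \cite{BT} obtained the stronger property of global
$F$-regularity; they use the splitting of $\bX$, the $F$-regularity of
ordinary Schubert varieties, tight closure theory and reduction modulo
$p$. He and Thomsen \cite{HT} extended this to all $B\times B$-orbit
closures.
\smallskip

The simplest earlier proof that we know, and the closest to ours, is
Brion's \cite[Theorem 2 and Remark 1]{B3}. It treats all
multiplicity-free subvarieties by a descending induction which goes
back to Seshadri \cite{Se}; see also \cite{B2}. The defects of
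normality and of depth are represented there by linearized sheaves.
These are induced to minimal parabolic subgroups, and their direct
images are shown to vanish by means of a vanishing lemma for higher
direct images, Grothendieck duality and a spectral sequence. A lemma
on supports concludes. Larson's recent work on $F$-rationality
\cite{L} follows a similar cohomological pattern, and takes the
Cohen-Macaulay property from Brion's theorem.
\smallskip

We keep the descending induction of Seshadri and Brion, together with
its aim, which is to show that the bad locus is stable under
$G\times G$. What changes is the inductive step. If a minimal
parabolic subgroup $\bP$ of $G\times G$ moves $V=\bX(w)$, then the
translates $pV$ are Weil divisors in the normal Cohen-Macaulay variety
$\bP V$, parametrized by a projective line. Their ideal sheaves are
therefore isomorphic, so that they all have the same
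non-Cohen-Macaulay locus. This locus is thus $\bP$-stable, as desired.
Normality is then a question in codimension one, which Zariski's main
theorem settles. The argument assumes nothing about the singularities
of ordinary Schubert varieties; on the contrary, it shows that they
too are normal and Cohen-Macaulay.
\smallskip

The transfer of depth between linearly equivalent divisors is a basic
principle of biliaison \cite{H2}, where it serves for instance to
compare a determinantal variety with a simpler one \cite{GMN}. Our
contribution is to compare a variety with its own translates; we have
not found this in the literature.
\smallskip

The proof of the main theorem is complete at the end of Section 2.
The last two sections deduce from it the further assertions that Brion
and Polo establish along with the Cohen-Macaulay property. We show
that $\oB$ is Gorenstein (Corollary \ref{bord}); that their partial
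desingularization of $\bX(w)$ is a rational morphism, which gives the
canonical sheaf of $\bX(w)$ (Theorem \ref{can}); and that the
multihomogeneous coordinate ring of $\bX(w)$ is Cohen-Macaulay
(Theorem \ref{ring}). This covers all four parts of the theorem in
\cite[\S 7]{BP}. Duality and the classical cohomological results on
ordinary Schubert varieties are used for these consequences only, in
Section 4.

\section{Double classes and their closures}

The ground field $k$ is algebraically closed, of any characteristic;
varieties are irreducible. In the connected adjoint semisimple group
$G$, fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$. The Weyl
group is $W$, with length function $\ell$ and longest element $w_0$.
For a simple reflection $s$, put $P_s=B\cup BsB$.

Put $\bG=G\times G$ and $\bB=B\times B$. The {\it minimal parabolic
subgroups} of $\bG$ are the groups $P_s\times B$ and $B\times P_s$.
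They are connected and generate $\bG$, and $\bP/\bB\cong\mP^1$ for
each such subgroup $\bP$.

For the main theorem we need two properties of $\bX$, both part of its
construction (\cite{DP}, \cite{S}; see \cite[\S 6.1]{BK}).

\smallskip\noindent
(a) $\bX$ is a smooth projective $\bG$-variety. It contains $G$ as an
open orbit, with action $(g,h)x=gxh^{-1}$, and it has a unique closed
orbit $Y$.

\smallskip\noindent
(b) There is an open subset $\bX_0$, the big cell, which meets $Y$ and
satisfies $\bX_0\cap G=B^-B$.

\smallskip
For $w\in W$, let $\bX(w)$ be the closure of $BwB$ in $\bX$, and
$S(w)$ the closure of $BwB/B$ in $G/B$. Thus $\bX(w_0)=\bX$ and
$\bX(1)=\oB$.

To $V=\bX(w)$ and a minimal parabolic subgroup $\bP$, we attach the
family of translates
$$
\tV=\bP\times_{\bB}V=\{(p\bB,x)\in\bP/\bB\times\bX \mid x\in pV\}
$$
and its two projections
$$
q:\tV\to\bP/\bB\cong\mP^1,\qquad \pi:\tV\to\bP V.
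$$
The map $q$ is locally trivial with fiber $V$. The map $\pi$ is
proper, and sends the fiber $q^{-1}(p\bB)$ isomorphically onto $pV$.

\begin{lemma}\label{bruhat}
Let $V=\bX(w)$ with $w\neq w_0$.

\noindent
(i) $V$ contains no non-empty closed $\bG$-stable subset.

\noindent
(ii) If a minimal parabolic subgroup $\bP$ does not stabilize $V$,
then $\bP V=\bX(w')$ with $\ell(w')=\ell(w)+1$, and $\pi$ is
birational.
\end{lemma}

\begin{proof}
(i) Such a subset would contain $Y$. But the open set $w_0\bX_0$ meets
$Y$, and it intersects $G$ in $Bw_0B$. So it is disjoint from $BwB$,
hence from $V$.

(ii) By symmetry, we may take $\bP=P_s\times B$. Then
$\ell(sw)=\ell(w)+1$, since otherwise $BwB$ would be dense in $P_swB$.
By the Bruhat decomposition, $\pi$ maps the open subset
$BsB\times_B BwB$ of $\tV$ isomorphically onto $BswB$.
\end{proof}

\section{The varieties $\bX(w)$ are normal and Cohen-Macaulay}

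\begin{theorem}\label{main}
For every $w\in W$, the variety $\bX(w)$ is normal and Cohen-Macaulay.
\end{theorem}

\begin{proof}
We use descending induction on $\ell(w)$, starting from the smooth
variety $\bX(w_0)$. Let $V=\bX(w)$ with $w\neq w_0$. Whenever a
minimal parabolic subgroup $\bP$ does not stabilize $V$, the variety
$\bP V$ is normal and Cohen-Macaulay and contains $V$ as a prime
divisor, by Lemma \ref{bruhat}(ii) and the induction hypothesis.

\smallskip
{\it $V$ is Cohen-Macaulay.} Let $F$ be the closed set of points of
$V$ where this fails. By Lemma \ref{bruhat}(i), it is enough to show
that $F$ is stable under every minimal parabolic subgroup $\bP$. This
is clear if $\bP V=V$, so assume that $\bP V\neq V$, and let
$p\in\bP$.

Take a rational function on $\bP/\bB\cong\mP^1$ with divisor
$[\bB]-[p\bB]$. Its pull-back $\varphi$ to $\tV$ has divisor
$q^{-1}(\bB)-q^{-1}(p\bB)$. As $\pi$ is proper and birational,
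$\varphi$ is also a rational function on $\bP V$, where its divisor is
the push-forward $V-pV$ \cite[Proposition 1.4]{F}. Since $\bP V$ is
normal, multiplication by $\varphi$ is an isomorphism
$$
\cI_{pV}\cong\cI_V \eqno(1)
$$
between the ideal sheaves of $pV$ and $V$ in $\bP V$.

On the other hand, $\cO_{\bP V}$ has depth $d=\dim V+1$ at every
closed point. The depth lemma \cite[Proposition 1.2.9]{BH}, applied to
$0\to\cI_V\to\cO_{\bP V}\to\cO_V\to0$, gives
$\depth\cI_{V,x}=\depth\cO_{V,x}+1$ for $x\in V$; and
$\depth\cI_{V,x}=d$ for $x\notin V$. Hence
$$
F=\{x\in\bP V\mid\depth\cI_{V,x}<d\}.
$$
Translating by $p$, we get the same description of $pF$ in terms of
$\cI_{pV}$. So $pF=F$ by (1).

\smallskip
{\it $V$ is normal.} Otherwise, by Serre's criterion, the singular
locus of $V$ has an irreducible component $C$ of codimension one. By
Lemma \ref{bruhat}(i), some minimal parabolic subgroup $\bP$ does not
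stabilize $C$. Being connected, $\bP$ cannot then stabilize $V$. It
follows that $\bP C\not\subseteq V$: if it were contained in $V$, the
closure of $\bP C$, which is irreducible and larger than $C$, would be
$V$ itself. Choose $x\in C$ with $\bP x\not\subseteq V$. The fiber
$$
\pi^{-1}(x)=\{p\bB\mid p^{-1}x\in V\}
$$
is a proper closed subset of $\mP^1$, so it is finite. As $\bP V$ is
normal, Zariski's main theorem shows that the proper birational map
$\pi$ is an isomorphism over a neighborhood of $x$. Thus $\tV$ is
normal at $(\bB,x)$, and $V$ is normal at $x$ because $q$ is locally
trivial. This is impossible, for $x$ lies on a divisor of singular
points of $V$.
\end{proof}

Since $\bX(w)\cap G$ is a locally trivial $B$-bundle over $S(w)$, we
recover a classical result (see \cite{R1}, \cite{Se}).

\begin{corollary}\label{schubert}
The Schubert varieties $S(w)$ are normal and Cohen-Macaulay.
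\end{corollary}

\noindent
{\sc Remark.} The proof uses only the two conclusions of Lemma
\ref{bruhat}, and the fact that $\bX$ is normal and Cohen-Macaulay. It
therefore applies without change in the setting of
\cite[Theorem 2]{B3}: a multiplicity-free $B$-subvariety $V$ of a
$G$-variety is normal and Cohen-Macaulay, provided that $V$ contains
no $G$-orbit and that $GV$ is normal and Cohen-Macaulay.

\section{The boundary of $\bX(w)$ and the Gorenstein property of $\oB$}

We turn to the consequences of Theorem \ref{main}, for which more
notation is required. Let $\alpha_1,\ldots,\alpha_r$ be the simple
roots and $\beta$ their sum; let $\varpi_1,\ldots,\varpi_r$ be the
fundamental weights and $\rho$ their sum. Let $\tG$ be the simply
connected cover of $G$, with subgroups $\tB$, $\tT$ lying over $B$,
$T$. The following facts about $\bX$ are again in \cite{S} and
\cite[\S 6.1]{BK}.

\smallskip\noindent
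(c) The complement $D=\bX\setminus G$ is the union of prime divisors
$D_1,\ldots,D_r$ whose intersection is $Y$. The closure $\oT_0$ of $T$
in $\bX_0$ is an affine space $\mA^r$, whose coordinates are the
characters $-\alpha_1,\ldots,-\alpha_r$. The map
$U^-\times\oT_0\times U\to\bX_0$, $(a,t,b)\mapsto atb$, is an
isomorphism, and the $i$-th coordinate is an equation of $D_i$. The
origin $z$ of $\oT_0$ is the base point of $Y\cong G/B\times G/B^-$.

\smallskip\noindent
(d) To each weight $\lambda$ there corresponds, additively, a
$\tG\times\tG$-linearized line bundle $\cL(\lambda)$ on $\bX$ whose
fiber at $z$ has weight $(-\lambda,\lambda)$. One has
$\cL(\alpha_i)=\cO_{\bX}(D_i)$.

\smallskip
We write $\sigma_i$ for the canonical section of $\cL(\alpha_i)$, and
keep the name $\cL(\lambda)$ for restrictions to subschemes. The
symbol $[\lambda,\mu]$ after a $\tB\times\tB$-linearized sheaf denotes
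its tensor product with the one-dimensional module of weight
$(-\lambda,-\mu)$. Finally, $Z(w)$ is the scheme-theoretic
intersection $\bX(w)\cap Y$.

The next lemma is essentially contained in \cite[\S 2]{B1}. We include
a proof.

\begin{lemma}\label{chart}
(i) Every irreducible component of $Z(w)$ is the closure of an orbit
$\bB(u,x)z$ with $u=wx$ and $\ell(u)=\ell(w)+\ell(x)$. Moreover,
setting $U_1=U\cap uU^-u^{-1}$ and $U_2=U\cap xUx^{-1}$, one has
$$
\bX(w)\cap u\bX_0x^{-1}=U_1\,(u\oT_0x^{-1})\,U_2
\cong U_1\times\mA^r\times U_2.
$$
We call this open subset of $\bX(w)$ a chart.

\noindent
(ii) Every irreducible component of $\bX(w)\cap D$ meets a chart.
\end{lemma}

\begin{proof}
(i) By the Bruhat decomposition of $Y$, the component is the closure
of $\bB z'=U_1z'U_2$, where $z'=(u,x)z$ for some $u,x\in W$. By (c),
we have $u\bX_0x^{-1}\cong U_1\times\Sigma\times U_2$, where
$$
\Sigma=(U^-\cap uU^-u^{-1})\,(u\oT_0x^{-1})\,(U^-\cap xUx^{-1}).
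$$
Hence $\bX(w)\cap u\bX_0x^{-1}\cong U_1\times\Sigma_w\times U_2$, where
$\Sigma_w=\Sigma\cap\bX(w)$ is irreducible, is stable under
$T\times T$, and meets $BwB$. The point $z'$ is an irreducible
component of $\Sigma_w\cap Y$, which is defined in $\Sigma_w$ by $r$
equations. So $\dim\Sigma_w\leq r$.

Let $g\in\Sigma_w\cap BwB$. The irreducible set $TgT$ has dimension at
most $r$, and contains the closed $r$-dimensional subsets $Tg$ and
$gT$ of $G$. Thus $Tg=gT$, whence $g\in wT$. But
$g\in\Sigma\cap G\subseteq B^-ux^{-1}B^-$, so that $w=ux^{-1}$. It
follows that $\Sigma_w$ is the closure of $wT$ in $\Sigma$, namely
$u\oT_0x^{-1}$. Comparing dimensions gives $\ell(u)-\ell(x)=\ell(w)$.

(ii) Such a component $C$ has codimension one in $\bX(w)$ and lies in
some $D_i$. It contains a $\bB$-fixed point, whose $\bG$-orbit is
complete and hence equal to $Y$. So $C\cap Y$ is non-empty, and is
defined locally in $C$ by $r-1$ equations. Since all components of
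$Z(w)$ have codimension $r$ in $\bX(w)$ by (i), one of them is
contained in $C$.
\end{proof}

\begin{corollary}\label{bord}
(i) The sections $\sigma_1,\ldots,\sigma_r$ form a regular sequence on
$\bX(w)$ at every point of $Z(w)$. The schemes $Z(w)$ and
$\bX(w)\cap D$ are equidimensional, Cohen-Macaulay and reduced.

\noindent
(ii) $\oB$ is Gorenstein, and
$\omega_{\oB}\cong\cL(-\rho-\beta)[\rho,\rho]$.
\end{corollary}

\begin{proof}
(i) By Lemma \ref{chart}, the two schemes are complete intersections
of codimensions $r$ and $1$ in $\bX(w)$, which is Cohen-Macaulay. So
they are Cohen-Macaulay too. They are reduced on the charts, hence
generically reduced, hence reduced.

(ii) Consider the reflexive sheaf
$\cM=\omega_{\oB}\otimes\cL(\rho+\beta)$ on the normal variety $\oB$.
Each chart of $\oB$ is an affine space $U_1\times\mA^r\times U_2$ with
origin $(x,x)z$ for some $x\in W$. The sums of the tangent weights of
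its three factors are
$$
(\rho-x\rho,\,0),\qquad(-x\beta,\,x\beta),\qquad(0,\,\rho+x\rho),
$$
and the fiber of $\cL(\rho+\beta)$ at the origin has weight
$(-x\rho-x\beta,\,x\rho+x\beta)$. So the fiber of $\cM$ has weight
$(-\rho,-\rho)$, whatever $x$ may be. On the chart, $\cM$ has a
generator $m_x$, unique up to a scalar; it is therefore an eigenvector
of $\tT\times\tT$ with this weight.

Every chart meets $G$ in $U_1TU_2=B$. The invertible functions on $B$
are the scalar multiples of characters, so the $T\times T$-invariant
ratios $m_x/m_{x'}$ are constant. After rescaling, the $m_x$ glue to a
generator of $\cM$ on the union of the charts. The complement of this
union has codimension at least two by Lemma \ref{chart}(ii). Hence
$\cM$ is trivial, and $\tB\times\tB$ acts on the line $H^0(\oB,\cM)$
with weight $(-\rho,-\rho)$.
\end{proof}

\section{Canonical sheaves and coordinate rings}

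Let $\cL_{G/B}(\lambda)$ be the line bundle on $G/B$ whose fiber at
the base point has weight $-\lambda$, and let
$\partial S(w)=S(w)\setminus(BwB/B)$. This and the other boundaries
below carry their reduced structure. We shall use three classical
results, all earlier than \cite{BP}.

\smallskip\noindent
(e) $\omega_{S(w)}\cong
\cI_{\partial S(w)}\otimes\cL_{G/B}(-\rho)[\rho,0]$, where the second
factor of $\tB\times\tB$ acts trivially on $S(w)$
(\cite[Theorem 4.2]{R2}, \cite[A.4]{vdK}).

\smallskip\noindent
(f) For dominant $\lambda$, the restriction
$H^0(\bX,\cL(\lambda))\to H^0(Y,\cL(\lambda))$ is onto
(\cite{S}; see \cite[\S 6.1]{BK}).

\smallskip\noindent
(g) Let $Z$ be a reduced union of Schubert varieties in the flag
variety $Y$, and $\cM$ a globally generated line bundle on $Y$. Then
$H^0(Y,\cM)\to H^0(Z,\cM)$ is onto, and $H^i(Z,\cM)=0$ for $i>0$. If
$\cM$ is ample and $Z$ is equidimensional and Cohen-Macaulay, then
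$H^i(Z,\cM^{-1})=0$ for $i<\dim Z$ (\cite{R1}, \cite{R2}; see also
\cite[\S 4]{B3}).

\smallskip
The partial desingularization introduced in \cite[\S 7]{BP} is
$$
\bX'(w)=(\bX(w)\cap G)\times_B\oB\ \subseteq\ G\times_B\oB.
$$
Multiplication defines a proper $\bB$-equivariant map
$f:\bX'(w)\to\bX(w)$, which is an isomorphism over $\bX(w)\cap G$. The
projection $g:\bX'(w)\to S(w)$ is locally trivial with fiber $\oB$.
Put $\partial\bX(w)=\bX(w)\setminus BwB$ and
$\partial\bX'(w)=f^{-1}(\partial\bX(w))$.

\begin{theorem}\label{can}
(i) $\bX'(w)$ is normal and Cohen-Macaulay, and
$$
\omega_{\bX'(w)}\cong
\cI_{\partial\bX'(w)}\otimes f^*\cL(-\rho)[\rho,\rho].
$$

\noindent
(ii) $Rf_*\cO_{\bX'(w)}=\cO_{\bX(w)}$ and
$Rf_*\omega_{\bX'(w)}=\omega_{\bX(w)}$.

\noindent
(iii) $\omega_{\bX(w)}\cong
\cI_{\partial\bX(w)}\otimes\cL(-\rho)[\rho,\rho]$.
\end{theorem}

\begin{proof}
(i) Locally, $\bX'(w)$ is the product of the normal Cohen-Macaulay
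varieties $S(w)$ and $\oB$. The relative canonical sheaf of $g$ is
induced from the linearized sheaf $\omega_{\oB}$. By Corollary
\ref{bord}(ii), it equals
$f^*\cL(-\rho-\beta)\otimes g^*\cL_{G/B}(\rho)[0,\rho]$. With (e),
this gives
$$
\omega_{\bX'(w)}\cong g^*\cI_{\partial S(w)}\otimes f^*\cL(-\beta)
\otimes f^*\cL(-\rho)[\rho,\rho].
$$
In a local trivialization of $g$, the set $\partial\bX'(w)$ is the
union of $\partial S(w)\times\oB$ and $S(w)\times(\oB\cap D)$. The
Cartier divisor $\oB\cap D$ is reduced, with ideal sheaf
$\cL(-\beta)$. So the product of the first two factors above is
$\cI_{\partial\bX'(w)}$.

(ii) We argue as in \cite[Remark 2]{B3}. Call a proper map $\pi$
acyclic if $R\pi_*\cO=\cO$. Let $V$ be a closed $B$-stable subvariety
of a $G$-variety, such that $\pi:P_s\times_BV\to P_sV$ is birational
with normal target. Then $\pi$ is acyclic. Indeed, $\pi_*\cO=\cO$ by
normality. Further, $\cO_{P_s\times_BV}$ is a quotient of
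$\cO_{\mP^1\times P_sV}$; for the projection to $P_sV$, the functors
$R^i$ vanish for $i\geq2$ and $R^1$ kills the structure sheaf, hence
also its quotients.

Let $P_1,\ldots,P_l$ be the subgroups $P_s$ given by a reduced word
for $w$, and put
$$
\hat\bX=P_1\times_B\cdots\times_BP_l\times_B\oB.
$$
Acyclic maps are stable under composition, and under the operation
$P_s\times_B-$, which is locally a product. As all the $\bX(v)$ are
normal, induction on $l$ shows that $\hat\bX\to\bX(w)$ is acyclic. The
same reasoning with the normal subvarieties $\bX'(v)$ of
$G\times_B\oB$ shows that $\hat\bX\to\bX'(w)$ is acyclic. The first
map is the second followed by $f$, so $f$ is acyclic. Its source and
target are Cohen-Macaulay of the same dimension, so duality \cite{H1}
yields
$$
Rf_*\omega_{\bX'(w)}=
R{\mathcal H}om(Rf_*\cO_{\bX'(w)},\omega_{\bX(w)})=\omega_{\bX(w)}.
$$
This identification is the identity over $BwB$, hence equivariant.

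(iii) Since $f$ is onto and $f_*\cO_{\bX'(w)}=\cO_{\bX(w)}$, we have
$f_*\cI_{\partial\bX'(w)}=\cI_{\partial\bX(w)}$. Now apply $f_*$ to
(i).
\end{proof}

It remains to treat the rings
$$
R(w)=\bigoplus_{\lambda}H^0(\bX(w),\cL(\lambda)),\qquad
A(w)=\bigoplus_{\lambda}H^0(Z(w),\cL(\lambda)),
$$
where $\lambda$ runs over all weights. The passage from Corollary
\ref{bord} to these rings is not new: we follow
\cite[\S\S 3 and 5]{BP}, which uses the method of \cite{KR}.

\begin{theorem}\label{ring}
The rings $A(w)$ and $R(w)$ are Cohen-Macaulay.
\end{theorem}

\begin{proof}
Write $Z$, $A$, $R$ for $Z(w)$, $A(w)$, $R(w)$. By Corollary
\ref{bord}(i), all of (g) applies to $Z$.

We first check that only dominant weights contribute to $A$. Let
$\alpha$ be a simple root, and consider a component
$S(u)\times\overline{BxB^-/B^-}$ of $Z$ as in Lemma \ref{chart}. As
$\ell(wx)=\ell(w)+\ell(x)$, we have $u\alpha<0$ or $x\alpha>0$.
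Accordingly, the first or the second factor is a union of fibers of
the $\mP^1$-fibration associated with $\alpha$. On these lines
$\cL(\lambda)$ has degree $\langle\lambda,\alpha^\vee\rangle$. Since
$Z$ is reduced, $A_\lambda=0$ when this number is negative. In
particular, the restriction $R\to A$ is onto, by (f) and (g).

Let $E$ be the vector bundle over $Z$ whose sheaf of functions is the
sum of the $\cL(\lambda)$ for $\lambda$ dominant. It is
equidimensional and Cohen-Macaulay, $H^0(E,\cO_E)=A$, and $\omega_E$
is the pull-back of $\omega_Z\otimes\cL(\rho)$. As the $\cL(\varpi_i)$
are globally generated on $Y$, the scheme $E$ is closed in the product
of $Z$ with an affine space. So $A$ is finitely generated and
$p:E\to\Spec A$ is proper. By (g) and Serre duality, the groups
$$
H^i(E,\cO_E)=\bigoplus_{\lambda}H^i(Z,\cL(\lambda)),\qquad
H^i(E,\omega_E)=\bigoplus_{\lambda}H^{\dim Z-i}(Z,\cL(-\rho-\lambda))^*
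$$
(sums over dominant weights) vanish for $i>0$. The first vanishing
gives $Rp_*\cO_E=\cO_{\Spec A}$, so that $Rp_*\omega_E$ is a dualizing
complex for $A$, by duality. By the second, this complex is
concentrated in one degree. Hence $A$ is Cohen-Macaulay.

Filter $R$ by the subspaces
$H^0(\bX(w),\cI_Z^n\otimes\cL(\lambda))$; this filtration is finite in
each degree $\lambda$. As $Z$ is defined by the regular sequence
$\sigma_1,\ldots,\sigma_r$, the sheaf $\cI_Z^n/\cI_Z^{n+1}$ is the sum
of the line bundles $\cL(-\sum n_i\alpha_i)$ on $Z$, over the
monomials $\prod\sigma_i^{n_i}$ of degree $n$. Therefore
${\rm gr}\,R$ embeds in the polynomial ring $A[t_1,\ldots,t_r]$, with
$\sigma_i$ going to $t_i$. This embedding is onto because $R\to A$ is.
It follows that $R$ is finitely generated, that it is free over the
polynomial ring $k[\sigma_1,\ldots,\sigma_r]$, and that
$R/(\sigma_1,\ldots,\sigma_r)=A$. Pairing weights with the sum of the
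positive coroots makes $R$ a positively graded algebra. Its quotient
by a homogeneous regular sequence is Cohen-Macaulay, so $R$ is
Cohen-Macaulay as well.
\end{proof}

\end{document}
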